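\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\title[Sharp far-field estimates]{Sharp Far-Field Estimates for the Effective Permittivity and Permeability of a Cluster of Nanoparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study electromagnetic scattering by anisotropic particles of size $a$, placed on a cubic lattice of step $\delta=c_ra$ in a bounded Lipschitz domain. Cao and Sini approximated the far field by that of an effective medium with error $\Oh(c_r^{-6})$, assuming positive contrasts, a $C^{1,\alpha}$ boundary and a large dilution parameter $c_r$. We prove that, with the homogenized tensors, any one of these three assumptions gives the error $\Oh(c_r^{-3}\delta)$. This holds at every frequency, uniformly in $c_r$, and for measurable shapes and coefficients. The order is optimal. If all three assumptions are dropped, the error is $\Oh(c_r^{-3}\delta^\gamma)$ for some $\gamma>0$, and an example in a cube shows that the best $\gamma$ can be arbitrarily small. For dilute clusters of particles which share only their polarization tensors, the explicit Clausius--Mossotti tensors give the optimal error $\Oh(c_r^{-8}+c_r^{-3}\delta)$.

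\medskip
\noindent{\bf Keywords}: Maxwell system, effective medium theory, Clausius--Mossotti formula, Lipschitz domains.

\medskip
\noindent{\bf AMS subject classification}: 35B27; 35C20; 35Q61
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A cloud of small particles scatters waves approximately as a continuous medium does. The coefficients of this medium have been studied since Mossotti, Clausius and Rayleigh \cite{Ray}. We ask how accurately the medium reproduces the electromagnetic far field, in terms of the spacing $\delta$ and of the dilution parameter $c_r=\delta/a$, where $a$ is the size of the particles.

The closest earlier result is due to Cao and Sini \cite[Theorem 1.5]{CS}, who start from the Foldy--Lax approximation of Bouzekri and Sini \cite{BS}. They show that, as $a\to0$, the medium with coefficients $I+c_r^{-3}P_0^\epsilon$ and $I+c_r^{-3}P_0^\mu$ gives the far field up to $\Oh(c_r^{-6})$. Here $P_0^\epsilon,P_0^\mu$ are the polarization tensors of a particle. Their theorem requires positive definite contrasts, a $C^{1,\alpha}$ domain, and $c_r$ large in terms of the wave number. The bound does not tend to zero with $a$. A correction of Clausius--Mossotti type occurs in their proof \cite[Definition 3.1]{CS}, but it is of the size of the error. Such a correction also appears for resonant dielectric particles in \cite{CGS}.

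For fixed $c_r$, the limit $a\to0$ belongs to periodic homogenization \cite{JKO}. Rates for scalar scattering problems are proved in \cite{CGM,CFS}. For the Maxwell system in a $C^{1,1}$ cavity, Suslina \cite{Su} approximates the fields in $L^2$ with error $\Oh(\delta^{1/2})$; the magnetic field converges at the rate $\delta$ in a special case with constant permeability. For elliptic systems, Senik \cite{Se} has recently obtained the rate $\omega(\delta)$ across interfaces of class $C^{1,\omega}$. Across Lipschitz interfaces, Zhuge \cite{Zh} obtains a small power of $\delta$ from Meyers' estimate. For elliptic boundary value problems in Lipschitz domains, the estimates of Kenig, Lin and Shen \cite{KLS} miss the rate $\delta$ by a logarithmic factor. On the static side, dilute expansions of the effective conductivity for inclusions of general shape were derived by Ammari, Kang and Touibi \cite{AKT}.

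Thus the effective tensors used below are classical. Our contribution is the optimal order of the far-field error in $\delta$ and $c_r$ jointly, on Lipschitz domains and without logarithmic loss, together with an example in which this order fails.

\subsection{The scattering problem for the cluster}

We consider the solutions in $H_{\rm loc}(\curl)$ of
\begin{equation}\label{maxwell}
\curl E=ik\mu_rH,\qquad \curl H=-ik\epsilon_rE\qquad\text{in }\R^3,
\end{equation}
such that $(E-E^{in},H-H^{in})$ satisfies the Silver--M\"uller condition. The incident wave is $E^{in}=\mathbf pe^{ik\theta\cdot x}$, $H^{in}=\theta\times E^{in}$, where $\theta\perp\mathbf p$ are real unit vectors. The far field is defined by $E-E^{in}=|x|^{-1}e^{ik|x|}(E^\infty(\hat x)+o(1))$. For far fields, $\|\cdot\|_\infty$ denotes the supremum over $\hat x,\theta,\mathbf p$.

Let $Y=(-\frac12,\frac12)^3$. Let $\mathscr A_\Lambda$ be the set of real symmetric $3\times3$ matrices with spectrum in $[\Lambda^{-1},\Lambda]$.

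\smallskip
I. \emph{Assumption on the background.} The wave number $k>0$ is arbitrary, and $\epsilon_r=\mu_r=I$ outside the particles.

II. \emph{Assumptions on the particles.} The particles are $D_m=z_m+aB_m$, with $B_m\subset Y$ measurable, and $D=\bigcup_mD_m$. For $y\in Y$ we have $\epsilon_r(z_m+ay)=\epsilon_m(y)$ and $\mu_r(z_m+ay)=\mu_m(y)$. The profiles $\epsilon_m,\mu_m:\R^3\to\mathscr A_\Lambda$ are measurable and equal to $I$ outside $B_m$.

III. \emph{Assumptions on the distribution.} The set $\Omega$ is a bounded Lipschitz domain, $d(x)=\operatorname{dist}(x,\R^3\setminus\Omega)$, and $\delta=c_ra$ with $c_r\ge1$. The $z_m$ are distinct points of a lattice $z_0+\delta\mathbb Z^3$, and the cells $\Omega_m=z_m+\delta Y$ lie in $\Omega$. Every lattice point with $d\ge4\delta$ is one of the $z_m$. For instance, one may take all the cells contained in $\Omega$.

IV. \emph{Assumption on the shapes.} The particles are identical: $(B_m,\epsilon_m,\mu_m)=(B,\epsilon_B,\mu_B)$.

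\smallskip
The electric polarization tensor of the $m$-th particle is given by
\[
P^\epsilon_me=\int_Y(\epsilon_m-I)(e+\nabla\phi),\qquad \Div\epsilon_m(e+\nabla\phi)=0\ \text{ in }\R^3,\quad\nabla\phi\in L^2(\R^3),
\]
and $P_m^\mu$ is defined likewise. We write $P_0^\epsilon,P_0^\mu$ for the tensors of one chosen particle. For dilute clusters, the following weaker form of IV will suffice.

\smallskip
IV$'$. For all $m$, $|P_m^\epsilon-P_0^\epsilon|+|P_m^\mu-P_0^\mu|\le\Lambda\delta$.

\smallskip
\noindent Up to the normalization of $a$, assumptions I--III and IV$'$ include the clusters of \cite[Theorem 1.5]{CS}.

Under IV, the homogenized permittivity is
\begin{equation}\label{cell}
\mathring\epsilon\,e_j=\int_Y\epsilon_B(c_ry)(e_j+\nabla\chi_j)\,dy,\qquad \Div\epsilon_B(c_ry)(e_j+\nabla\chi_j)=0,
\end{equation}
where the equation is posed on $Y$ viewed as a torus, and $\chi_j$ has mean zero. The tensor $\mathring\mu$ is defined in the same way. For constant tensors $\epsilon,\mu$, we denote by $E^\infty[\epsilon,\mu]$ the far field of the medium equal to $(\epsilon,\mu)$ in $\Omega$ and to $(I,I)$ outside.

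\subsection{Main results}

\begin{theorem}\label{main}
Assume I--IV. There are $\gamma=\gamma(\Lambda)\in(0,1]$ and $C,\delta_0>0$ such that, for all $\delta\le\delta_0$ and all $c_r\ge1$, problem \eqref{maxwell} is uniquely solvable and
\begin{equation}\label{main-est}
\|E^\infty-E^\infty[\mathring\epsilon,\mathring\mu]\|_\infty\le C\,c_r^{-3}\delta^\gamma.
\end{equation}
The estimate holds with $\gamma=1$ under any one of the following conditions.
\begin{itemize}
\item[(a)] Each of $\epsilon_B-I$ and $\mu_B-I$ is positive definite a.e.\ in $B$, or negative definite a.e.\ in $B$, or zero.
\item[(b)] The boundary $\partial\Omega$ is of class $C^{1,\alpha}$ for some $\alpha>0$.
\item[(c)] The parameter $c_r$ exceeds a constant depending only on $\Omega$ and $\Lambda$.
\end{itemize}
The constants $C,\delta_0$ depend only on $k,\Omega,\Lambda$, and in case {\rm(a)} also on the profiles.
\end{theorem}

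The second result concerns the explicit tensors
\[
\epsilon_{\rm CM}=I+c_r^{-3}P_0^\epsilon\big(I-\tfrac13c_r^{-3}P_0^\epsilon\big)^{-1},\qquad
\mu_{\rm CM}=I+c_r^{-3}P_0^\mu\big(I-\tfrac13c_r^{-3}P_0^\mu\big)^{-1}.
\]

\begin{theorem}\label{explicit}
Assume I--III and IV$'$. There are $C,c_*,\delta_0>0$, depending only on $k,\Omega,\Lambda$, such that for $c_r\ge c_*$ and $\delta\le\delta_0$ problem \eqref{maxwell} is uniquely solvable and
\[
\|E^\infty-E^\infty[\epsilon_{\rm CM},\mu_{\rm CM}]\|_\infty\le C\,(c_r^{-8}+c_r^{-3}\delta).
\]
For identical homogeneous balls, $c_r^{-8}$ can be replaced by $c_r^{-13}$.
\end{theorem}

Both orders are attained, and the change of tensors is necessary to improve on \cite{CS}.

\begin{theorem}\label{sharp}
Assume I--IV, with $P_0^\epsilon,P_0^\mu$ positive definite. There is $c>0$ such that the following hold for all large $c_r$.
\begin{itemize}
\item[(i)] For every small $\delta$, there are two clusters satisfying III, with the same $\Omega,a,\delta$ and profiles, whose far fields differ by at least $c\,c_r^{-3}\delta$. Hence no effective medium determined by these data achieves a better order.
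\item[(ii)] $\lim_{\delta\to0}\|E^\infty-E^\infty[I+c_r^{-3}P_0^\epsilon,I+c_r^{-3}P_0^\mu]\|_\infty\ge c\,c_r^{-6}$.
\item[(iii)] If the particles are homogeneous isotropic spheroids other than balls, with axis $e_3$, then $\lim_{\delta\to0}\|E^\infty-E^\infty[\epsilon_{\rm CM},\mu_{\rm CM}]\|_\infty\ge c\,c_r^{-8}$.
\end{itemize}
\end{theorem}

One might expect $\gamma=1$ without any of (a)--(c). This is false: no positive exponent works for all $\Lambda$.

\begin{theorem}\label{counter}
Let $0<\gamma\le1$, and choose $\sigma>1$ such that $\beta:=4\pi^2/(4\pi^2+\log^2\sigma)<\gamma/2$. Tile $\Omega=(0,1)^3$ by cells of side $\delta=1/N$. Take $c_r=1$, $B=Y$, $\mu_B=I$ and
\[
\epsilon_B(y)=I+\Big(1+\frac{\cos(2\pi y_3+\vartheta)}{2\sigma}\Big)\diag(\sigma-1,\sigma^{-1}-1,0)\in\mathscr A_{2\sigma},\qquad y\in Y.
\]
For every sufficiently small $k>0$, there is $\vartheta\in\{0,\frac\pi2,\pi,\frac{3\pi}2\}$ such that
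\[
\limsup_{N\to\infty}\ \delta^{-\gamma}\|E^\infty-E^\infty[\mathring\epsilon,\mathring\mu]\|_\infty=\infty.
\]
\end{theorem}

\begin{remark}
The particles in Theorem \ref{counter} fill their cells; we do not have such an example with separated particles. Non-periodic positions and non-symmetric tensors, which are discussed in remarks of \cite{CS}, are not treated here.
\end{remark}

\subsection{A brief description of the arguments}

The far field is the stationary value of a bilinear functional, as in Schwinger's variational principle. We insert two-scale approximations of the induced polarizations, cut off at a distance of order $\delta$ from $\partial\Omega$. When $\gamma=1$ they are accurate to order $c_r^{-3/2}\delta^{1/2}$, and stationarity squares this error. In evaluating the functional, one term would produce a logarithm if it were estimated directly. Its coefficients are antisymmetric, so it involves only the curls of the effective fields, and these are controlled by Maxwell's equations. This is a form of the known cancellation of the first-order term in homogenization with symmetric coefficients; see \cite{MV}.

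The argument needs only one piece of boundary regularity: a bound on the energy of the effective field in a thin boundary layer. Each of (a)--(c) gives the optimal bound. That bound fails at an edge with a strongly anisotropic indefinite contrast, which leads to Theorem \ref{counter}.

Section \ref{sec-ls} contains the integral formulation and the layer estimate. Theorem \ref{main} is proved in Section \ref{sec-main}, Theorem \ref{explicit} in Section \ref{sec-dilute}, and Theorems \ref{sharp} and \ref{counter} in Section \ref{sec-opt}. The cancellation, stated as Proposition \ref{key}, is proved in Section \ref{sec-key}.

\section{The Lippmann--Schwinger equation and a boundary layer estimate}\label{sec-ls}

We put $\rho=c_r^{-1}$, $Y_m=z_m+aY$ and $d_m=d(z_m)$. The constants in $\lesssim$ and $\Oh$ do not depend on $\delta$, $\rho$, $z_0$ or the incident plane wave. The pairing $\la X,Z\ra=\int X\cdot Z$ is bilinear, and symmetry of operators refers to it. Unless stated otherwise, $\|\cdot\|$ is the norm of $L^2(\Omega)$. Functions on $\Omega$ are extended by zero, and $\|\cdot\|_{-1}$ is the norm of $H^{-1}(\R^3)$.

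\subsection{The integral formulation}

Set
\[
U=(E,iH),\qquad \M=\begin{pmatrix}0&\curl\\ \curl&0\end{pmatrix},\qquad \C=\diag(\epsilon_r-I,\mu_r-I).
\]
Then \eqref{maxwell} reads $\M U=k(I+\C)U$. Let $S_k$ be convolution with $\Phi_k=e^{ik|x|}/(4\pi|x|)$. Let $G=(k^2+\nabla\Div+k\M)S_k$, where $\nabla\Div$ acts on each of the two blocks. The radiating solution of $(\M-k)X=kJ$ is $X=GJ$. Hence the scattering problem is equivalent to
\begin{equation}\label{ls}
U=U^{in}+GJ,\qquad J=\C U,\qquad U\in L^2(\Omega).
\end{equation}
We write $G=-\Gamma+K$, where $\Gamma=-\nabla\Div S_0$ is the orthogonal projection of $L^2(\R^3)$ onto gradients. These operators are symmetric. For $1<s<\infty$, $\Gamma$ is bounded on $L^s$ and $K$ maps $L^s(\Omega)$ into $W^{1,s}_{\rm loc}$. By duality, $\|KX\|\lesssim\|X\|_{-1}$.

Let $V^{in}$ be the plane wave with direction $-\hat x$ and polarization $\mathbf q\perp\hat x$. The asymptotics of $\Phi_k$ give
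\begin{equation}\label{far}
\mathbf q\cdot E^\infty(\hat x)=\frac{k^2}{4\pi}\la J,V^{in}\ra.
\end{equation}
The letter $V$ will denote total fields generated by $V^{in}$. For two media $\C_1,\C_2$, substituting $V^{in}=V_2-G\C_2V_2$ gives $\la J_1,V^{in}\ra=\la(\C_1-\C_2)U_1,V_2\ra+\la U^{in},\C_2V_2\ra$. Subtracting the same formula with $\C_1$ replaced by $\C_2$, we get
\begin{equation}\label{compare}
\la J_1-J_2,V^{in}\ra=\la(\C_1-\C_2)U_1,V_2\ra.
\end{equation}

The first lemma is Meyers' argument \cite{Me}.

\begin{lemma}\label{static}
There is $s_0=s_0(\Lambda)\in(2,6]$ with the following property. Suppose that the blocks of $A=I+\C$ take values in $\mathscr A_\Lambda$ and that $\C=0$ outside a measurable set $O$. Then $I+\Gamma\C$ is invertible on $L^s(O)$ for $2\le s\le s_0$. The inverses are consistent and bounded in terms of $\Lambda$.
\end{lemma}

\begin{proof}
It suffices to take $O=\R^3$. With $g=X-F$, the equation $X+\Gamma\C X=F$ is equivalent to $g-\Gamma(I-A/\Lambda)g=-\Lambda^{-1}\Gamma\C F$. We have $|I-A/\Lambda|\le1-\Lambda^{-2}$, and the norm of $\Gamma$ on $L^s$ tends to $1$ as $s\to2$ by interpolation. So the Neumann series converges.
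\end{proof}

Let $A=\diag(\epsilon,\mu)$ be constant, with $\epsilon,\mu\in\mathscr A_\Lambda$. A solution of $\M X=kAX$ also satisfies $\Div AX=0$ in each block, so it solves an elliptic system with constant coefficients. It is therefore analytic, and for bounded $r$
\begin{equation}\label{interior}
\sup_{B(x,r/2)}|\nabla^jX|\lesssim r^{-j-3/2}\|X\|_{L^2(B(x,r))}.
\end{equation}
In particular, a solution in a cell satisfies
\begin{equation}\label{small}
\|X\|_{L^2(Y_m)}\lesssim\rho^{3/2}\|X\|_{L^2(\Omega_m)}.
\end{equation}
This follows from \eqref{interior} if $\rho\le\frac12$, and is trivial otherwise. Unique continuation also holds across an interface between two constant media. Indeed, a solution vanishing on one side solves the equation of the other side in a whole ball.

\begin{lemma}\label{effective}
For such $A$ and $\C_0=1_\Omega(A-I)$, the operator $I-G\C_0$ is invertible on $L^2(\Omega)$, uniformly in $A$.
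\end{lemma}

\begin{proof}
It is Fredholm of index zero, by Lemma \ref{static} and the compactness of $K$. An element of its kernel extends to a radiating solution. This solution has zero energy flux because $A$ is real symmetric. It vanishes near infinity by Rellich's lemma \cite{CK}, and everywhere by unique continuation. Uniformity follows from the compactness of $\mathscr A_\Lambda$.
\end{proof}

\subsection{The effective field near the boundary}

Assume IV. From now on $\bar c=\diag(\mathring\epsilon-I,\mathring\mu-I)$ and $\C_0=1_\Omega\bar c$. The corresponding total fields are $U_0,V_0$, and $J_0=\C_0U_0$. The tensor $\mathring\epsilon$ is symmetric and obeys the Voigt--Reuss bounds \cite{JKO}
\begin{equation}\label{VR}
\Big(I-\rho^3\int_B(I-\epsilon_B^{-1})\Big)^{-1}\le\mathring\epsilon\le I+\rho^3\int_B(\epsilon_B-I),
\end{equation}
and similarly for $\mathring\mu$. So $\mathring\epsilon,\mathring\mu\in\mathscr A_\Lambda$, $|\bar c|\lesssim\rho^3$ and $\|U_0\|\lesssim1$.

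We shall use the following known results on scalar transmission problems.

\smallskip
(T1) Let $\Sigma$ be the connected boundary of a bounded Lipschitz domain. Let $\mathscr S_A$ be the single layer potential of $\Div A\nabla$ on $\Sigma$, for $A\in\mathscr A_\Lambda$. The nontangential maximal function of $\nabla\mathscr S_A\phi$ is bounded in $L^2(\Sigma)$ by $C\|\phi\|_{L^2(\Sigma)}$. The operator
\[
T_{A_1,A_2}(\phi_1,\phi_2)=\big(\mathscr S_{A_1}\phi_1-\mathscr S_{A_2}\phi_2,\ \nu\cdot A_1\nabla\mathscr S_{A_1}\phi_1|_{\rm int}-\nu\cdot A_2\nabla\mathscr S_{A_2}\phi_2|_{\rm ext}\big)
\]
is bounded from $L^2(\Sigma)^2$ to $H^1(\Sigma)\times L^2(\Sigma)$ and is norm continuous in $(A_1,A_2)$. These facts follow from the Coifman--McIntosh--Meyer theorem; see \cite{KS}. The operator $T_{A_1,A_2}$ is invertible if $A_1-A_2$ is positive or negative definite (Escauriaza and Seo \cite{ES}). The operator $T_{I,I}$ is invertible by the jump relation, because $\mathscr S_I:L^2(\Sigma)\to H^1(\Sigma)$ is invertible (Verchota \cite{Ve}).

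(T2) Let $\Omega$ be of class $C^{1,\alpha}$, with closure in an open ball $\mathcal B$. Let $A_0$ be equal to a matrix of $\mathscr A_\Lambda$ in $\Omega$ and to $I$ outside. Then $\Div A_0\nabla:W_0^{1,s}(\mathcal B)\to W^{-1,s}(\mathcal B)$ is an isomorphism for all $s$ between $2$ and some exponent larger than $3$ (Elschner, Rehberg and Schmidt \cite{ERS}). By compactness, the exponent and the bounds can be taken uniform over $\mathscr A_\Lambda$. Moreover, let $\varphi\in H^1(\mathcal B)$ solve $\Div A_0\nabla\varphi=\Div(1_\Omega g)$, with $g\in C^{0,\tau}(\overline\Omega)$ and $\tau>0$. Then $\|\nabla\varphi\|_{L^\infty(\Omega)}\lesssim\|\varphi\|_{L^\infty(\mathcal B)}+\|g\|_{C^{0,\tau}}$ (Li and Vogelius \cite{LV}).

\begin{theorem}\label{layer}
Let $L_t=\{x\in\Omega:d(x)<t\}$ and $\gamma=1-2/s_0$. For all $t>0$,
\begin{equation}\label{layer-est}
\int_{L_t}|U_0-U^{in}|^2\lesssim\rho^6t^\gamma,\qquad \int_{L_t}|U_0|^2\lesssim t^\gamma.
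\end{equation}
Under any of {\rm(a)--(c)}, these estimates hold with $\gamma=1$.
\end{theorem}

\begin{proof}
Since $|L_t|\lesssim\min(t,1)$, the second estimate follows from the first. We have $U_0+\Gamma J_0=F$, where $F=U^{in}+KJ_0$ and $\|KJ_0\|_{H^1(\Omega)}\lesssim\rho^3$. By Lemma \ref{static}, $U_0$ is bounded in $L^{s_0}(\Omega)$. Thus $U_0-U^{in}=GJ_0$ is $\Oh(\rho^3)$ in that space, and H\"older's inequality gives the general case.

For $\gamma=1$ we use the trace inequality $\int_{L_t}|f|^2\lesssim t\|f\|^2_{H^1(\Omega)}$. It controls $KJ_0$, so only $\Gamma J_0$ remains. We treat the electric block and keep the same letters for it; the magnetic block is identical. Put $\varphi=\Div S_0J_0$, so that $\nabla\varphi=-\Gamma J_0$. Then $\varphi$ is $\Oh(\rho^3)$ in $H^1_{\rm loc}$, is harmonic outside $\overline\Omega$, and satisfies
\begin{equation}\label{scalar}
\Div(I+\C_0)\nabla\varphi=-\Div(1_\Omega\bar cF).
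\end{equation}

(i) \emph{Case} (b). Since $F$ is bounded in $L^6$, the first part of (T2), applied after a cut-off, shows that $\varphi$ is $\Oh(\rho^3)$ in $W^{1,s}_{\rm loc}$ for some $s>3$. Doing this in both blocks, we find that $U_0$ is bounded in $L^s(\Omega)$. Hence $F$ is bounded in $W^{1,s}(\Omega)$, and so in a H\"older space. The second part of (T2) gives $\|\nabla\varphi\|_{L^\infty(\Omega)}\lesssim\rho^3$.

(ii) \emph{Cases} (a) \emph{and} (c). Let $\Sigma$ be a component of $\partial\Omega$. Let $A_1,A_2$ be the values of $I+\C_0$ just inside and just outside it. By (T1), $T_{A_1,A_2}$ is uniformly invertible for $\rho\le\rho_0(\Omega,\Lambda)$. In case (a) and for $\rho\ge\rho_0$, \eqref{VR} shows that $\mathring\epsilon-I$ is zero or stays in a compact set of definite matrices. So $T_{A_1,A_2}$ is uniformly invertible in that case too.

Let $\zeta$ be a cut-off equal to $1$ near $\Sigma$ and to $0$ near the other components. By \eqref{scalar}, $f_i=\Div A_i\nabla(\zeta\varphi)$ is $\Oh(\rho^3)$ in $L^2$ on the $i$-th side of $\Sigma$. The conormal derivative of $\zeta\varphi$ jumps by $\pm\nu\cdot\bar cF$, which is $\Oh(\rho^3)$ in $L^2(\Sigma)$. Let $\varphi_i$ be the volume potential solving $\Div A_i\nabla\varphi_i=f_i$ in $\R^3$. It is $\Oh(\rho^3)$ in $H^2_{\rm loc}$.

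The functions $\zeta\varphi-\varphi_i$ solve the homogeneous equations on the two sides, with transmission data of size $\Oh(\rho^3)$ in $H^1(\Sigma)\times L^2(\Sigma)$. Decaying solutions of finite energy are unique. Therefore $\zeta\varphi-\varphi_i=\mathscr S_{A_i}\phi_i$ on the $i$-th side, with $\|\phi_i\|_{L^2(\Sigma)}\lesssim\rho^3$. The maximal function bound for $\nabla\mathscr S_{A_i}\phi_i$ and the trace inequality for $\nabla\varphi_i$ give $\int_{L_t}|\nabla\varphi|^2\lesssim\rho^6t$.
\end{proof}

\section{The equivalent medium and the far-field error}\label{sec-main}

In this section we assume I--IV, and $\gamma\in(0,1]$ is any exponent for which \eqref{layer-est} holds. Repeated indices are summed. Formulas involving $\chi_j$ or $\psi_j$ are written for one block and are applied to each block separately.

Let $c(y)=\diag(\epsilon_B-I,\mu_B-I)(y/\rho)$ on $Y$. Define periodic matrices $W,p,q$ by
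\[
We_j=e_j+\nabla\chi_j,\qquad p=cW,\qquad q=p-\bar c.
\]
By \eqref{cell}, $q$ has mean zero and $qe_j+\nabla\chi_j$ is divergence free. Hence
\[
qe_j=-\nabla\chi_j+\curl\psi_j,
\]
with $\psi_j$ periodic, divergence free and of mean zero. The matrices $c$ and $p$ vanish on $Y\setminus\rho Y$. The energy estimate for \eqref{cell} therefore gives
\begin{equation}\label{corr}
\|\chi_j\|_{H^1(Y)}+\|\psi_j\|_{H^1(Y)}+\|q\|_{L^2(Y)}\lesssim\rho^{3/2},\qquad\|q\|_{L^1(Y)}\lesssim\rho^3.
\end{equation}

For periodic $f$ let $f^\delta(x)=f((x-z_0)/\delta)$. For $g\in C_c^\infty$ let $[g]_s^s=\delta^3\sum_z\sup_{z+\delta Y}|g|^s$, where $z$ runs over the lattice. Then $\|f^\delta g\|_{L^s}\le\|f\|_{L^s(Y)}[g]_s$. If $f$ has mean zero, then
\begin{equation}\label{osc}
\Big|\int f^\delta g\Big|\lesssim\delta^j\|f\|_{L^1(Y)}[\nabla^jg]_1,\qquad j=1,2.
\end{equation}
To see this, use the periodic Green function to write $f=\Delta F$ with $\|F\|_{W^{1,1}(Y)}\lesssim\|f\|_{L^1(Y)}$, and integrate by parts $j$ times.

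\begin{lemma}\label{rem}
For $u\in C_c^\infty(\Omega;\mathbb C^6)$, put $R_u=G(q^\delta u)-(W^\delta-I)u$. Then
\[
\|R_u\|+\|K(q^\delta u)\|\lesssim\rho^{3/2}\delta\,([u]_2+[\nabla u]_2).
\]
\end{lemma}

\begin{proof}
The product rule gives $q^\delta u=X_u+r_u$, where
\[
X_u=-\nabla(\delta\chi_j^\delta u_j)+\curl(\delta\psi_j^\delta u_j),\qquad s_u=\delta\chi_j^\delta\nabla u_j,\qquad r_u=s_u-\delta\nabla u_j\times\psi_j^\delta.
\]
Since $\Gamma$ fixes gradients and annihilates curls,
\begin{equation}\label{Ru}
-\Gamma(q^\delta u)=(W^\delta-I)u+s_u-\Gamma r_u,\qquad R_u=s_u-\Gamma r_u+K(q^\delta u).
\end{equation}
By \eqref{corr},
\begin{equation}\label{Xu}
\|X_u\|_{-1}\lesssim\rho^{3/2}\delta[u]_2,\qquad\|r_u\|+\|s_u\|\lesssim\rho^{3/2}\delta[\nabla u]_2.
\end{equation}
The lemma follows from $\|KX\|\lesssim\|X\|_{-1}$.
\end{proof}

\begin{lemma}\label{stable}
There is $\delta_0=\delta_0(k,\Omega,\Lambda)>0$ such that $I-\C G$ and its transpose $I-G\C$ are uniformly invertible on $L^2(\Omega)$ for $\delta\le\delta_0$.
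\end{lemma}

\begin{proof}
These operators are Fredholm of index zero. If the lemma fails, there are clusters $\C_n$ with $\delta_n\to0$, and fields $J_n$ with $\|J_n\|=1$ and $(I-\C_nG)J_n\to0$. The profiles, $\rho$ and $z_0$ may depend on $n$. After passing to a subsequence, $J_n\rightharpoonup J$ and $\bar c_n\to\bar c_\infty$. For $v\in C_c^\infty(\Omega;\mathbb C^6)$ and large $n$, Lemma \ref{rem} gives
\[
(I-G\C_n)(W_n^{\delta_n}v)=v-G(\bar c_nv)-R_v\longrightarrow v-G(\bar c_\infty v)\quad\text{in }L^2(\Omega).
\]
As $W_n^{\delta_n}v$ is bounded in $L^2$, pairing with $J_n$ yields $\la J,v-G(\bar c_\infty v)\ra=0$. So $J=0$ by Lemma \ref{effective}. Then $KJ_n\to0$ strongly, and hence $(I+\C_n\Gamma)J_n\to0$. This contradicts the transpose of Lemma \ref{static}.
\end{proof}

Choose a smooth cut-off $\eta$ with $\eta=0$ where $d\le6\delta$, $\eta=1$ where $d\ge8\delta$, and $|\nabla^j\eta|\lesssim\delta^{-j}$. From now on
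\[
u=\eta U_0,\qquad v=\eta V_0.
\]
These fields are smooth and are supported in the union of the closed cells of the cluster.

\begin{lemma}\label{cut}
The following estimates hold, also with $(u,U_0)$ and $(v,V_0)$ exchanged:
\begin{gather}
[u]_2\lesssim1,\qquad[\nabla u]_2^2+[\nabla(\nabla u\otimes v)]_1+[\nabla^2(u\otimes v)]_1+[\nabla^2(u\otimes V_0)]_1\lesssim\delta^{\gamma-2},\label{cut1}\\
\|U_0-u\|\lesssim\delta^{\gamma/2},\qquad\|U_0-u\|_{L^2(D)}\lesssim\rho^{3/2}\delta^{\gamma/2},\label{cut2}\\
\int|\curl u|\,|v|\lesssim\delta^{\gamma-1}.\label{cut3}
\end{gather}
\end{lemma}

\begin{proof}
Only cells with $d_m\ge5\delta$ meet the support of $\eta$. For them put $w_m^2=d_m^{-3}\int_{B(z_m,d_m/2)}(|U_0|^2+|V_0|^2)$. By \eqref{interior}, the derivatives of order $j\le2$ of $U_0,V_0,u,v$ are $\Oh(d_m^{-j}w_m)$ on $\Omega_m$. A point $x$ belongs to $\Oh((d(x)/\delta)^3)$ of these balls, and $d_m$ is comparable to $d(x)$ for each of them. Hence
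\[
\delta^3\sum_md_m^{-j}w_m^2\lesssim\int_{\{d>\delta\}}d^{-j}(|U_0|^2+|V_0|^2).
\]
For $j=0$ this is $\Oh(1)$. For $j=2$ it is $\Oh(\delta^{\gamma-2})$, by \eqref{layer-est} on dyadic layers. This proves \eqref{cut1}.

The cells on which $u\ne U_0$ lie in $L_{10\delta}$, so \eqref{cut2} follows from \eqref{layer-est} and \eqref{small}. Maxwell's equations give $|\curl u|\lesssim(1+\delta^{-1}1_{L_{8\delta}})|U_0|$, and \eqref{cut3} follows from \eqref{layer-est}.
\end{proof}

\begin{proposition}\label{key}
We have $|\la R_u,q^\delta v\ra|\lesssim\rho^3\delta^\gamma$.
\end{proposition}

The proof is postponed to Section \ref{sec-key}.

\begin{proof}[Proof of Theorem \ref{main}]
Solvability follows from Lemma \ref{stable}. We approximate $J$ by $p^\delta u=\C W^\delta u$, and $J_0$ by $\bar cu$. The corresponding residual fields are
\begin{align*}
\E_u^0&=U^{in}+G(\bar cu)-u=(I-G\C_0)(U_0-u),\\
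\E_u&=U^{in}+G(p^\delta u)-W^\delta u=\E_u^0+R_u.
\end{align*}
Lemmas \ref{rem} and \ref{cut} give $\|\E_u^0\|\lesssim\delta^{\gamma/2}$. Since $(I-\C G)(J-p^\delta u)=\C\E_u$, these lemmas and Lemma \ref{stable} also give
\begin{equation}\label{energy}
\|R_u\|+\|\E_u\|_{L^2(D)}+\|J-p^\delta u\|\lesssim\rho^{3/2}\delta^{\gamma/2}.
\end{equation}
The same bound holds for $R_v$ and for $\C V-p^\delta v$, which vanishes outside $D$. Using $V^{in}=(I-G\C)V=(I-G\C_0)V_0$, we obtain
\begin{align*}
\la J-p^\delta u,V^{in}\ra&=\la\E_u,\C V\ra=\la\E_u,p^\delta v\ra+\Oh(\rho^3\delta^\gamma),\\
\la J_0-\bar cu,V^{in}\ra&=\la\E_u^0,\C_0V_0\ra=\la\E_u^0,\bar cv\ra+\Oh(\rho^3\delta^\gamma).
\end{align*}
Subtracting and using Proposition \ref{key},
\begin{equation}\label{three}
\la J-J_0,V^{in}\ra=\la q^\delta u,V^{in}\ra+\la\E_u^0,q^\delta v\ra+\la R_u,\bar cv\ra+\Oh(\rho^3\delta^\gamma).
\end{equation}

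Let $f=q-\bar c(W-I)$. It has mean zero, and $\|f\|_{L^1(Y)}\lesssim\rho^3$. By the definition of $R_u$, we have $(I-\C_0G)(q^\delta u)=f^\delta u-\C_0R_u$, and likewise for $v$. Therefore the three terms in \eqref{three} add up to
\[
\la f^\delta u,V_0\ra+\la U_0-u,f^\delta v\ra-\la R_u,\C_0(V_0-v)\ra-\la\C_0(U_0-u),R_v\ra.
\]
The first two terms are $\Oh(\rho^3\delta^\gamma)$, by \eqref{osc} with $j=2$ and \eqref{cut1}. So are the last two, by \eqref{cut2} and \eqref{energy}. Formula \eqref{far} now gives \eqref{main-est}, with the values of $\gamma$ provided by Theorem \ref{layer}.
\end{proof}

\section{Dilute clusters and the Clausius--Mossotti tensors}\label{sec-dilute}

In this section $\rho$ is small in terms of $k,\Omega,\Lambda$.

\subsection{Expansion of the homogenized tensors}

We follow the periodic Green function method of \cite{Ray,AKT}, in a volume form suited to measurable anisotropic profiles. The periodic Green function of $-\Delta$ is
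\[
\Phi_\#(x)=\Phi_0(x)+\tfrac16|x|^2+h(x),
\]
where $h$ is harmonic in $(-1,1)^3$ and has the symmetries of the cube. These properties force
\[
h=h(0)+h_4+\Oh(|x|^6),\qquad h_4=\kappa\big(x_1^4+x_2^4+x_3^4-\tfrac35|x|^4\big),
\]
for a constant $\kappa$. On $L^2(Y)$, let $\T_B=(\epsilon_B-I)(I+\Gamma(\epsilon_B-I))^{-1}$. This operator is symmetric, and bounded by Lemma \ref{static}. Let $\iota$ be the embedding of the constant vectors, so that $\iota^*=\int_Y$ and $P_0^\epsilon=\iota^*\T_B\iota$. Let $H_\rho$ and $H^{(4)}$ be the operators with kernels $(\nabla^2h)(\rho(y-y'))$ and $\nabla^2h_4(y-y')$.

\begin{proposition}\label{series}
For small $\rho$,
\[
\mathring\epsilon=I+\big(I-\tfrac13\rho^3P(\rho)\big)^{-1}\rho^3P(\rho),\qquad P(\rho)=\sum_{n\ge0}\rho^{3n}\iota^*(\T_BH_\rho)^n\T_B\iota.
\]
In particular, $\mathring\epsilon=\epsilon_{\rm CM}+\rho^8Q^\epsilon+\Oh(\rho^{10})$, where $Q^\epsilon=\iota^*\T_BH^{(4)}\T_B\iota$. For a homogeneous ball, $\mathring\epsilon=\epsilon_{\rm CM}+\Oh(\rho^{13})$. The same holds for $\mathring\mu$, with a tensor $Q^\mu$.
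\end{proposition}

\begin{proof}
We work in the electric block. The cell problem says that $We=e+\nabla\Div\Phi_\#*(pe)$. Put $j(y)=p(\rho y)e$ on $Y$, so that $\bar ce=\rho^3\iota^*j$. Rescaling gives
\[
j=\T_B\big(\iota(e+\tfrac13\bar ce)+\rho^3H_\rho j\big).
\]
Solving by a Neumann series, we get $\bar c=\rho^3P(\rho)(I+\bar c/3)$, which is the stated formula. The expansion follows from $H_\rho=\rho^2H^{(4)}+\Oh(\rho^4)$.

For a homogeneous ellipsoid, a constant applied field induces a constant interior field. That is, $\T_B\iota e=1_BP_0^\epsilon e/|B|$. For a ball, the mean of $(\nabla^2h)(\rho(y-y'))$ over $B\times B$ is $\nabla^2h(0)=0$, by the mean value property. So the term $n=1$ vanishes, and $P(\rho)=P_0^\epsilon+\Oh(\rho^{10})$.
\end{proof}

To pass from tensors to far fields, let $\bar c_1,\bar c_2$ be two constant contrasts on $\Omega$, both $\Oh(\rho^3)$. Their total fields differ from the incident ones by $\Oh(\rho^3)$ in $L^2(\Omega)$. By \eqref{compare},
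\begin{equation}\label{lip}
\la J_1-J_2,V^{in}\ra=\int_\Omega(\bar c_1-\bar c_2)U^{in}\cdot V^{in}+\Oh(\rho^3|\bar c_1-\bar c_2|).
\end{equation}

\subsection{Particles with the same polarization tensors}

Let $\hat D=\bigcup_mY_m$, so that $|\hat D|\lesssim\rho^3$. On each cell $\Omega_m$ define
\[
G^oX=G(X-1_{\Omega_m}X),\qquad K^dX=K(1_{\Omega_m}X).
\]
Let $\T$ act on each $L^2(Y_m)$ as $\C_m(I+\Gamma\C_m)^{-1}$, where $\C_m=1_{Y_m}\C$. These operators are symmetric and uniformly bounded. Equation \eqref{ls} is equivalent to
\begin{equation}\label{exc}
J=\T U^{ex},\qquad U^{ex}=U^{in}+(G^o+K^d)J\quad\text{in }L^2(\hat D).
\end{equation}
Let $\Pi$ be the operator of averaging over each $Y_m$, and $\Pi^\perp=I-\Pi$. On $Y_m$ we have $\Pi\T\Pi=P_m\Pi$, where $P_m=\diag(P_m^\epsilon,P_m^\mu)$.

\begin{lemma}\label{norms}
As operators on $L^2(\hat D)$,
\[
\|K^d\|\lesssim a,\qquad\|G^o\|\lesssim\rho^3,\qquad\|\Pi^\perp G^o\|\lesssim\rho^4,\qquad\|\Pi^\perp G^o\Pi^\perp\|\lesssim\rho^5.
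\]
\end{lemma}

\begin{proof}
On bounded sets, the kernels satisfy $|\nabla^jK(x)|\lesssim|x|^{-2-j}$ and $|\nabla^jG(x)|\lesssim|x|^{-3-j}$. This gives the first bound. The kernels of the last two operators on $Y_m\times Y_l$ are $\Oh(a|z_m-z_l|^{-4})$ and $\Oh(a^2|z_m-z_l|^{-5})$, and Schur's test applies.

For the second bound, regard $G^o$ as a bounded operator on $L^2(\bigcup_m\Omega_m)$. Its range consists of fields solving $\M X=kX$ in each cell. So \eqref{small} gives $\|1_{\hat D}G^o\|\lesssim\rho^{3/2}$. By symmetry $\|G^o1_{\hat D}\|\lesssim\rho^{3/2}$, and a second use of \eqref{small} gives $\|1_{\hat D}G^o1_{\hat D}\|\lesssim\rho^3$.
\end{proof}

Let $U^\flat,V^\flat$ be equal to $U^{in}(z_m),V^{in}(z_m)$ on $Y_m$, and let $L=\Pi G^o\Pi$. The next statement is an approximation of Foldy--Lax type. The symmetry of the lattice improves the term $c_r^{-7}$ of \cite{BS} to $c_r^{-8}$.

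\begin{proposition}\label{FL}
Under I--III and IV$'$, equation \eqref{exc} is uniquely solvable, and
\[
\la J,V^{in}\ra=\sum_{n\ge0}\la(P_0L)^nP_0U^\flat,V^\flat\ra+\Oh(\rho^8+\rho^3\delta).
\]
\end{proposition}

\begin{proof}
Norms in this proof refer to $L^2(\hat D)$. By Lemma \ref{norms}, \eqref{exc} is solved by a Neumann series. Since $\|U^\flat\|\lesssim\rho^{3/2}$ and $\|U^{in}-U^\flat\|\lesssim\rho^{3/2}a$,
\[
\la J,V^{in}\ra=\sum_{n\ge0}\la(\T G^o)^n\T U^\flat,V^\flat\ra+\Oh(\rho^3a).
\]
If $G^o$ is replaced by $L$, each $\T$ can be replaced by $\Pi\T\Pi$, and then by $P_0$ at a total cost $\Oh(\rho^3\delta)$. We have $\|G^o-L\|\lesssim\rho^4$, so replacing $G^o$ by $L$ in the terms $n\ge2$ costs $\Oh(\rho^{10})$. For $n=1$, write $G^o-L=\Pi^\perp G^o\Pi^\perp+\Pi^\perp G^o\Pi+\Pi G^o\Pi^\perp$. The cost is at most a constant times
\[
\rho^8+\rho^3\delta+\rho^{3/2}\big(\|\Pi^\perp G^oP_0U^\flat\|+\|\Pi^\perp G^oP_0V^\flat\|\big).
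\]

For $x\in Y_m$, the kernel bounds and the Lipschitz continuity of $U^{in}$ give
\[
\nabla(G^oP_0U^\flat)(x)=a^3\sum_{l\ne m}\nabla^3\Phi_0(z_m-z_l)P_0U^{in}(z_m)+\Oh(a^4\delta^{-5}+\rho^3|\log\delta|).
\]
The kernel $\nabla^3\Phi_0$ is odd, and all lattice points within distance $d_m-4\delta$ of $z_m$ are occupied. Their contributions cancel. The other points contribute $\Oh(\rho^3/d_m)$. Therefore
\[
|\Pi^\perp G^oP_0U^\flat|\lesssim\rho^5+\rho^4\delta|\log\delta|+\rho^4\delta/d_m\quad\text{on }Y_m.
\]
Since $\delta^3\sum_md_m^{-2}\lesssim\delta^{-1}$, we get $\|\Pi^\perp G^oP_0U^\flat\|\lesssim\rho^{3/2}(\rho^5+\rho^4\delta^{1/2})$. The same holds for $V^\flat$. Finally, $\rho^7\delta^{1/2}\le\rho^{11}+\rho^3\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
For identical particles, combine case (c) of Theorem \ref{main} with Proposition \ref{series} and \eqref{lip}. In general, replace every particle by a copy of the one defining $P_0$. By Proposition \ref{FL}, applied to both clusters, this changes the far field by $\Oh(\rho^8+\rho^3\delta)$.
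\end{proof}

\section{Optimality of the estimates}\label{sec-opt}

\subsection{Proof of Theorem \ref{sharp}}

We use forward scattering, with $\hat x=\theta=e_3$ and $\mathbf q=\mathbf p=e_1$. Then $V^{in}=\overline{U^{in}}$, and $\diag(X,X')U^{in}\cdot V^{in}=X_{11}+X'_{22}$ for all $3\times3$ matrices $X,X'$.

(i) Let the first cluster use all the cells contained in $\Omega$, and the second only those with $d_m\ge4\delta$. The $n$ additional cells lie in $L_{5\delta}$. They cover $\{2\delta<d<3\delta\}$ up to a null set, so $n$ is comparable to $\delta^{-2}$. Let $\hat D'$ be the union of their cubes $Y_m$. We write \eqref{exc} for both clusters on the larger set of cells, with $\T_2=0$ on $\hat D'$. The computation leading to \eqref{compare} gives
\[
\la J_1-J_2,V^{in}\ra=\int_{\hat D'}\T_1U_1^{ex}\cdot V_2^{ex}.
\]
On $L_{5\delta}$ we have $u=0$. So, for either cluster,
\[
GJ=G(J-p^\delta u)+(U_0-U^{in})-G\C_0(U_0-u)+R_u\quad\text{on }L_{5\delta}.
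\]
By \eqref{layer-est}, \eqref{cut2} and \eqref{energy} with $\gamma=1$, both $J$ and $GJ$ are $\Oh(\rho^{3/2}\delta^{1/2})$ in $L^2(L_{5\delta})$. Applying \eqref{small} to $G^oJ$, we obtain
\[
\|U^{ex}-U^\flat\|_{L^2(\hat D')}\lesssim(\rho^{3/2}+a)\rho^{3/2}\delta^{1/2},
\]
and likewise for $V^{ex}$. Thus
\[
\la J_1-J_2,V^{in}\ra=na^3\big((P_0^\epsilon)_{11}+(P_0^\mu)_{22}\big)+\Oh\big((\rho^{3/2}+a)\rho^3\delta\big).
\]
Since $na^3$ is comparable to $\rho^3\delta$ and $a=\rho\delta$, this proves (i).

(ii) By Theorem \ref{main}, $E^\infty\to E^\infty[\mathring\epsilon,\mathring\mu]$ as $\delta\to0$. Proposition \ref{series} gives $\bar c-\rho^3P_0=\frac13\rho^6P_0^2+\Oh(\rho^8)$. As $P_0^2$ is positive definite, \eqref{lip} proves (ii).

(iii) We first check that $\kappa>0$. The fourth derivatives of $\Phi_\#$ are the absolutely convergent lattice sums of those of $\Phi_0$, as one sees from the Fourier coefficients. Averaging over the three axes gives
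\[
\frac{48}5\kappa=\partial_1^4h(0)=\frac7{4\pi}\sum_{l\in\mathbb Z^3\setminus\{0\}}\Big(5\,\frac{l_1^4+l_2^4+l_3^4}{|l|^4}-3\Big)|l|^{-5}.
\]
The six points with $|l|=1$ contribute $12$ to the sum. The bracket is always at least $-\frac43$. Grouping the remaining points by their maximum norm,
\[
\sum_{|l|>1}|l|^{-5}\le\frac{12}{2^{5/2}}+\frac8{3^{5/2}}+\sum_{j\ge2}\frac{24j^2+2}{j^5}<8.
\]
So the sum exceeds $12-\frac{32}3>0$.

Let the semi-axes of $B$ be $b_1=b_2\ne b_3$. Recall that $\T_B\iota e=1_BP_0^\epsilon e/|B|$, and that $P_0^\epsilon$ is diagonal. The mean of $(y-y')\otimes(y-y')$ over $B\times B$ is $\frac25\diag(b_1^2,b_2^2,b_3^2)$. Averaging $\nabla^2h_4(y-y')$, we find
\[
Q^\epsilon=\tfrac{24}{25}\kappa\,(b_1^2-b_3^2)\,P_0^\epsilon\diag(1,1,-2)P_0^\epsilon,
\]
and similarly for $Q^\mu$. Hence $Q^\epsilon_{11}+Q^\mu_{22}\ne0$. Now (iii) follows from Proposition \ref{series} and \eqref{lip}. \qed

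\subsection{Proof of Theorem \ref{counter}}

The columns of the periodic extension of $\epsilon_B|_Y$ are divergence free. So $\chi_j=0$, $\mathring\epsilon=\diag(\sigma,\sigma^{-1},1)$ and $\mathring\mu=I$, for all $\vartheta$ and $N$. Write $A_0=I+\C_0$, and let $\epsilon^0$ be its electric block.

\smallskip
(i) \emph{Some plane wave excites the edge singularity.} We use a corner singularity of the kind exhibited in \cite{ERS}. Let $\lambda=2\pi i/(\log\sigma+2\pi i)$, so that $\operatorname{Re}\lambda=\beta$. With $x'=(x_1,x_2)$ and arguments taken in $[0,2\pi]$, set
\[
g(x')=\begin{cases}(x_1+i\sigma x_2)^{-\lambda},&x_1,x_2>0,\\ \sigma^{-\lambda}(x_1+ix_2)^{-\lambda},&\text{otherwise.}\end{cases}
\]
Since $\sigma^{-\lambda}e^{-2\pi i\lambda}=1$, the function $g$ is locally Lipschitz off the axis $x'=0$. Its modulus is comparable to $|x'|^{-\beta}$, and that of its gradient to $|x'|^{-\beta-1}$. Let $\mathcal B$ be the ball of radius $\frac14$ about $(0,0,\frac12)$. In $\mathcal B$, off the axis, $\epsilon^0\nabla g=ie_3\times\nabla g$. For $\zeta\in C_c^\infty(\mathcal B)$ define
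\[
Z[\zeta]=\big(\nabla(\zeta g),\,-ik\zeta ge_3\big),\qquad F[\zeta]=kg\,\big(ie_3\times\nabla\zeta-\epsilon^0\nabla\zeta,\ ik\zeta e_3\big).
\]
Then $F[\zeta]\in L^2$, and $(\M-kA_0)Z[\zeta]=F[\zeta]$ off the axis. Fix $\zeta$ equal to $1$ near the centre of $\mathcal B$, so that $Z[\zeta]\notin L^2$.

We claim that $\la U_0,F[\zeta]\ra\ne0$ for some incident plane wave. By Lemma \ref{effective}, there is $Z\in L^2_{\rm loc}$ with $Z=G(\C_0Z+F[\zeta]/k)$. It solves $(\M-kA_0)Z=F[\zeta]$. Its far field is determined by the numbers
\[
\la\C_0Z+F[\zeta]/k,V^{in}\ra=\la F[\zeta],V_0\ra/k.
\]
If the claim were false, they would all vanish, and $Z$ would vanish near infinity by Rellich's lemma. Unique continuation off the axis would then give $Z=Z[\zeta]$. This is impossible, since $Z[\zeta]\notin L^2_{\rm loc}$.

Fix a plane wave as in the claim. Let $\phi_r(x)=\phi(x'/r)$, where $\phi$ is a cut-off supported in the unit disc and equal to $1$ near $0$. The field $Z[\zeta(1-\phi_r)]$ belongs to $H(\curl)$ and has compact support, so $\la U_0,F[\zeta(1-\phi_r)]\ra=0$. Consequently
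\[
0<|\la U_0,F[\zeta]\ra|=|\la U_0,F[\zeta\phi_r]\ra|\lesssim r^{-\beta}\|U_0\|_{L^2(\mathcal B\cap\{|x'|<r\})}.
\]
If $U_0\in H^s_{\rm loc}$ with $0<s<1$, the last norm is $\Oh(r^s)$ by the Sobolev embedding in the variable $x'$. This forces $s\le\beta$. As $U_0+\Gamma J_0\in H^1_{\rm loc}$, we conclude that
\begin{equation}\label{notHs}
\Gamma J_0\notin H^s(\R^3)\quad\text{for }s>\beta.
\end{equation}

(ii) \emph{A far-field bound controls an energy.} Suppose that the error is $\Oh(N^{-\gamma})$ for all four values of $\vartheta$. Let $\overline G$ be the operator with the conjugate kernel. Then $\overline{U_0}$ is the effective total field generated by $\overline{U^{in}}+(\overline G-G)\overline{J_0}$. This is a superposition of plane waves with respect to a finite measure, because $\Phi_k-\overline{\Phi_k}=\frac{ik}{8\pi^2}\int_{S^2}e^{ik\theta\cdot x}d\theta$. Hence \eqref{far} and \eqref{compare} give
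\begin{equation}\label{hyp}
|\la(\C-\C_0)U,\overline{U_0}\ra|\lesssim N^{-\gamma},\qquad\C-\C_0=-\frac{\cos(2\pi Nx_3+\vartheta)}{2\sigma}\,\C_0.
\end{equation}

Only the electric block is involved from now on, and $\|\cdot\|_2$ is the norm of $L^2(\R^3)$. Put
\[
w=E-E_0,\qquad f=(\C-\C_0)E_0,\qquad j=J-J_0=\C w+f.
\]
Then $w=-\Gamma j+K_1j$, where $K_1=k^2S_k+\nabla\Div(S_k-S_0)$. For $k\le1$, the field $K_1j$ is $\Oh(k\|j\|_{-1})$ in $H^1_{\rm loc}$, with a constant independent of $k$. Indeed, $S_kj$ is $\Oh(\|j\|_{-1})$ in $H^1_{\rm loc}$. Moreover, $-\Delta(S_k-S_0)j=k^2S_kj$, and $\Phi_k-\Phi_0$ and its gradient are $\Oh(k)$. So interior regularity bounds $(S_k-S_0)j$ in $H^3_{\rm loc}$ as required.

For $k$ small in terms of $\sigma$, the relation $j=\C w+f$ now gives
\[
\|j\|_{-1}+\|\Gamma f\|_2\lesssim\|\Gamma j\|_2+\|f\|_{-1}.
\]
It also gives
\[
-\la w,\bar f\ra=\la\C w,\bar w\ra-\la w,\bar j\ra=\int_{\R^3}\epsilon_r\Gamma j\cdot\overline{\Gamma j}+\Oh\big(k(\|\Gamma j\|_2^2+\|f\|_{-1}^2)\big).
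\]
The constants in these two formulas depend only on $\sigma$. For small $k$ it follows that
\[
-\operatorname{Re}\la w,\bar f\ra\ge c\|\Gamma f\|_2^2-C\|f\|_{-1}^2.
\]
The pairing in \eqref{hyp} equals $\la f,\overline{E_0}\ra+\la w,\bar f\ra$. The first term cancels when we sum over the four phases. Since $e^{2\pi iNx_3}J_0$ is a fixed linear combination of the four fields $f$, we obtain
\begin{equation}\label{mod}
\|\Gamma(e^{2\pi iNx_3}J_0)\|_2^2\lesssim N^{-\gamma}+\omega_N,\qquad\omega_N=\sum_\pm\|e^{\pm2\pi iNx_3}J_0\|_{-1}^2.
\end{equation}

(iii) \emph{The contradiction.} The sum $\sum_N(1+|\xi\pm2\pi Ne_3|^2)^{-1}$ is bounded uniformly in $\xi$. So $\sum_N\omega_N<\infty$, and every dyadic interval contains an integer $N$ with $\omega_N\lesssim1/N$. The third component of $J_0$ vanishes. With the unitary Fourier transform, we therefore have
\[
\|\Gamma(e^{2\pi iNx_3}J_0)\|_2^2=\int\frac{|\xi\cdot\widehat{J_0}(\xi)|^2}{|\xi+2\pi Ne_3|^2}\,d\xi\ge\frac14\int_{|\xi|>2\pi N}|\widehat{\Gamma J_0}|^2.
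\]
By \eqref{mod}, $\int_{|\xi|>R}|\widehat{\Gamma J_0}|^2\lesssim R^{-\gamma}$ for all large $R$. Thus $\Gamma J_0\in H^s$ for every $s<\gamma/2$. Since $\beta<\gamma/2$, this contradicts \eqref{notHs}. \qed

\section{Proof of Proposition \ref{key}}\label{sec-key}

By \eqref{Xu}, \eqref{cut1} and Lemma \ref{rem}, the fields $r_u,s_u,r_v,s_v$ and $K(q^\delta v)$ are $\Oh(\rho^{3/2}\delta^{\gamma/2})$ in $L^2(\Omega)$. We estimate separately the two parts of $R_u$ in \eqref{Ru}.

\smallskip
(i) \emph{The term containing $K$.} We have $\|KX_u\|\lesssim\rho^{3/2}\delta$ and $\|q^\delta v\|\lesssim\rho^{3/2}$. Hence
\[
\la K(q^\delta u),q^\delta v\ra=\la KX_u,q^\delta v\ra+\la r_u,K(q^\delta v)\ra=\Oh(\rho^3\delta^\gamma).
\]

(ii) \emph{The static term.} We work in one block. By the symmetry of $\Gamma$ and by \eqref{Ru} for $v$,
\[
\la s_u-\Gamma r_u,q^\delta v\ra=\la s_u,q^\delta v\ra+\la r_u,(W^\delta-I)v\ra+\Oh(\rho^3\delta^\gamma).
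\]
Insert $qe_i=-\nabla\chi_i+\curl\psi_i$ and $(W-I)e_i=\nabla\chi_i$. The products $\chi_j\nabla\chi_i$ cancel, and the two pairings on the right add up to
\[
\delta\int(b_{ij}^\delta\cdot\nabla u_j)\,v_i,\qquad b_{ij}=\chi_j\curl\psi_i-\psi_j\times\nabla\chi_i.
\]
By \eqref{corr}, $\|b_{ij}\|_{L^1(Y)}\lesssim\rho^3$. By \eqref{osc} with one derivative and by \eqref{cut1}, replacing $b_{ij}$ by its mean $\bar b_{ij}$ costs $\Oh(\rho^3\delta^\gamma)$.

\smallskip
(iii) \emph{The cancellation.} The periodic field $\curl(\chi_i\psi_j)$ has mean zero. Therefore
\[
\bar b_{ij}=\int_Y(\chi_j\curl\psi_i-\chi_i\curl\psi_j)=-\bar b_{ji}.
\]
Since $|\bar b_{ij}|\lesssim\rho^3$, it suffices to show that $\int(\partial_lu_j\,v_i-\partial_lu_i\,v_j)=\Oh(\delta^{\gamma-1})$ for all $i,j,l$. Integration by parts shows that this integral equals
\[
\int\big[(\partial_lu_j-\partial_ju_l)v_i-(\partial_lu_i-\partial_iu_l)v_j-u_l(\partial_jv_i-\partial_iv_j)\big].
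\]
It is therefore bounded by a constant times $\int(|\curl u||v|+|u||\curl v|)$, and \eqref{cut3} completes the proof. \qed

\end{document}
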